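# Key Agreement and the Computational Folk Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Pass and Seeman showed that, given public-key encryption, approximate equilibria of repeated games between polynomial-time players can be found in polynomial time. Their theorem covers games with a constant number of players and bounded-degree graphical games. We extend it to every game with listed actions and circuit-computable payoffs. We assume only key agreement, and we allow far less patient players.

We also prove converses, assuming that PPAD is hard on average. For explicit three-player games, key agreement is necessary and sufficient for finding equilibria in a class of strategies that includes their Nash construction and ours. For three-player quadratic games with constant discounting, constant-round key agreement is necessary and sufficient, with no restriction on the form of the strategies. Both equivalences concern non-uniform, infinitely-often notions. The main tool is a mean-square eavesdropping theorem with inverse-polynomial error.

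## 1. Introduction

### 1.1 Previous results

Stage payoffs lie in [0,1] and all moves are observed. Player i's payoff in the repeated game is

$$\delta\sum_{t\ge0}(1-\delta)^t\,\mathbb E\,u_i(a^t).$$

A larger δ means less patient players.

Littman and Stone [LS] compute equilibria of two-player repeated games in polynomial time. Borgs et al. [B+] proved that the problem is PPAD-hard with three players.

Halpern, Pass and Seeman [HPS] avoid this hardness by restricting deviations to polynomial time. Like Gossner [G], they correlate the punishing players cryptographically. Assuming public-key encryption, they compute ε-Nash and subgame-perfect ε-equilibria for a constant number of players and for bounded-degree graphical games. With m players and n actions each, their proof requires δ = O(ε²/n^{m+1}).

To my knowledge, this is the best previous result for arbitrary payoffs, and no converse was known. Cryptographic assumptions have been shown necessary for other tasks: implementing mediators by cheap talk [HNR] and playing with little randomness [HNU].

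### 1.2 Definitions

**Games.** N is an upper bound on the size of the game. Throughout, ‖x‖² is the *average* of the squared coordinates of x.

- An *explicit game* is given by its payoff table.
- A *circuit game* has any number of players, a list of actions for each, and a Boolean circuit computing the payoffs.
- A *tracking game* has three players who choose points of [0,1]^d, with d ≤ N and N-bit coordinates. The payoffs are u_i(x) = r_i(x_{-i}) − ½‖x_i − P_i(x_{-i})‖². Here r_i ∈ [½,1] and P_i ∈ [0,1]^d are computed by circuits with at most N gates.

**Equilibria.** We use the notions of [HPS]. A strategy is *p-bounded* if it is a randomized machine with private memory, has description length at most p(N), and takes at most p(N+t) steps in round t. The description may depend arbitrarily on the game. The strategies output by an algorithm must be bounded by one fixed polynomial.

The outputs are *computational ε-Nash equilibria* if the following holds for every polynomial p, all large N and all games of size at most N: no player gains more than ε by a p-bounded deviation.

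They are *subgame-perfect* if this also holds after every history of at most p(N) rounds, from all memory states of length at most p(N). As in the proof in [HPS], only histories of polynomial length are considered.

**Key agreement.** Two polynomial-time parties with private coins produce a public transcript. They output bits that agree except with negligible probability. Given the transcript, polynomial-size circuits cannot distinguish the bit from a uniform one. In *io-key agreement*, the parties may be polynomial-size circuits, and both properties are required only on an infinite set of security parameters.

**Solvers.** An *io-solver* is a family of polynomial-size circuits that maps games to computational ε-Nash equilibria, with correctness required only on an infinite set of sizes N.

**Reactivity.** A *script* for player i prescribes i's moves in a set of rounds whose total weight Σδ(1−δ)^t is at most ε. A profile is *k-reactive* if for each i there are a script and a partition of time into k intervals with this property:

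> As long as i follows the script, the other players' moves in an interval do not depend on i's unscripted moves in that interval.

A solver for such profiles also outputs the scripts, as polynomial-time machines. Its partitions depend only on N.

The Nash profile of [HPS] is 1-reactive. The script deviates in round 0, after which the punishers ignore the deviator.

**Average-case hardness.** PPAD is *hard on average* if there is a polynomial-size sampler of End-of-Line instances on which every polynomial-size circuit family succeeds with probability less than ½, for all large parameters.

### 1.3 New results

**Theorem 1.** Assume that key agreement exists. Fix γ > 0 and an inverse polynomial ε. There is a Las Vegas polynomial-time algorithm that, given any circuit game, outputs a 1-reactive profile that is a computational subgame-perfect ε-equilibrium for every inverse polynomial

$$\delta\le \varepsilon^2N^{-\gamma}.$$

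For explicit games and bounded-degree graphical games, the algorithm is deterministic.

This improves [HPS] in three respects.

- It covers all circuit games. The correlated minimax punishments of [HPS] are NP-hard to compute in these games, since a player's payoff may be zero exactly when the others' actions satisfy a given formula.
- The factor n^{m+1} in the required patience becomes an arbitrarily small power of the size.
- Key agreement with any number of messages replaces public-key encryption, which is the two-message case.

The last change is the easiest to make. Our main result shows in what sense it is optimal.

**Theorem 2.** Assume that PPAD is hard on average.

**(a)** Fix γ > 0 and k ≥ 1, and let ε = N^{−γ}. The following are equivalent:

- io-key agreement exists;
- for some inverse polynomial δ, there is an io-solver producing k-reactive profiles for explicit three-player games with payoffs in {0,1}.

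**(b)** The following are equivalent:

- constant-round io-key agreement exists;
- for every constant ε > 0, there is a constant δ > 0 for which tracking games have an io-solver.

Part (b) places no restriction on the form of the strategies. I do not know whether the reactivity restriction in (a) can be removed. Some hardness assumption is needed, because if PPAD is easy one can simply repeat a one-shot approximate equilibrium.

The main tool is the following theorem. The *size* of a protocol is the total size of the parties' circuits.

**Theorem 3.** Suppose that io-key agreement does not exist, and fix β ∈ (0,1]. Consider a protocol of size s with transcript T and outputs a,b ∈ [0,1], and let η ∈ (0,1). There is a circuit z = z(T) ∈ [0,1] of size poly(s/η) such that

$$\mathbb E(z-a)^2+\mathbb E(z-b)^2\le(1+\beta)\,\mathbb E(a-b)^2+\eta .$$

The polynomial does not depend on the protocol.

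Independent, identically distributed outputs show that the factor cannot be less than 1.

Haitner et al. [H+] showed that, without key agreement, single-bit outputs look conditionally independent up to any *constant* error. Theorem 3 controls only second moments, but its additive error is inverse-polynomial. Theorem 2(a) needs this precision.

## 2. Proof of Theorem 1

We use one coarse correlated equilibrium both as the payoff target and as the threat against every player. This is a correlated analogue of Friedman's Nash threats [F].

A distribution μ on action profiles is an *α-CCE* if, for every player i and action a′,

$$\mathbb E_\mu u_i(a',a_{-i})\le v_i+\alpha,\qquad\text{where }v_i=\mathbb E_\mu u_i(a).$$

### 2.1 Ingredients

**Finding μ.** In a circuit game, let every player run multiplicative weights [CL] for O(ε^{−2} log N) steps. At each step, sample a pure profile and give each player the payoffs of all his actions against it.

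By the regret bound, Azuma's inequality and a union bound over the players, the empirical distribution is an (ε/10)-CCE with probability at least ½. This property can be checked in polynomial time, so we repeat until it holds.

For explicit and bounded-degree graphical games, a correlated equilibrium with polynomial support can be found deterministically [JL]. It is a 0-CCE.

**A deterministic path.** Let m be the number of players, and put

$$\lambda=\varepsilon/10,\qquad K=\lceil2\lambda^{-2}\ln(2m)\rceil,\qquad D=\lambda K.$$

We choose profiles a^1,…,a^K in the support of μ. Write s_{i,h} = Σ_{l≤h}(u_i(a^l) − v_i), and choose a^h to minimize Φ_h = Σ_i 2cosh(λs_{i,h}).

By Hoeffding's lemma, a choice drawn from μ multiplies Φ by at most e^{λ²/8} in expectation. Hence Φ_h ≤ 2m·e^{hλ²/8}, and

$$|s_{i,h}|\le\ln(2m)/\lambda+K\lambda/8\le 5D/8.$$

The slack allows finite-precision arithmetic while keeping |s_{i,h}| ≤ D. Repeat the sequence periodically. Any w consecutive terms then satisfy

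$$\Big|\sum (u_i(a^l)-v_i)\Big|\le \varepsilon w/10+3D. \tag{1}$$

**Sharing a seed.** Key agreement implies one-way functions [IL], and hence pseudorandom generators with any polynomial stretch [HILL]. Use security parameter κ = ⌊N^{γ′}⌋, where γ′ > 0 is a small constant.

To punish j, arrange the other players in a line. Omit those with only one action, since they need no seed. Every remaining player can broadcast one bit per round through his move.

The l-th adjacent pair runs copies of key agreement to obtain a string K_l of the seed length, with all pairs working in parallel. Each interior player then broadcasts the XOR of his two strings. Every punisher can now recover the seed K_1. A lone punisher chooses the seed himself.

By a hybrid argument, the K_l may be replaced by independent uniform strings, and then K_1 is independent of the broadcast XORs. So the seed is pseudorandom given the transcript. The exchange takes L = poly(κ) rounds, regardless of m.

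### 2.2 The equilibrium

**Proposition 4.** Suppose we are given an explicitly listed (ε/10)-CCE and a seed exchange as above that takes L ≥ 1 rounds. We can construct in polynomial time a 1-reactive computational subgame-perfect ε-equilibrium. It works for every inverse polynomial δ ≤ cε²/(L + log m), where c > 0 is an absolute constant.

*Proof.* In normal play, the players follow the periodic path. The position on the path advances only when everyone complies.

A deviation starts an *episode* of ℓ = ⌈10(L+1)/ε⌉ rounds against the deviator of least index. The episode consists of the deviation round, then L rounds of seed exchange, and then punishment rounds. In each punishment round, the punishers use fresh output of the generator to sample a common profile from μ, and play their parts. The deviator is prescribed a default action.

Deviations during an episode do not start a new one. After the episode, normal play resumes. Each machine recomputes the current phase from the public history, and erases its memory when an episode starts. If its memory is malformed during an episode, it plays a default action.

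Fix a starting history, memory states, and a polynomially bounded deviation by player i. Replace all of i's payoffs after the first ⌈N/δ⌉ rounds of the continuation by v_i. This changes discounted payoffs by at most e^{−N}.

Let S_t be the expected sum of u_i − v_i over the first t rounds of the continuation. There are four kinds of rounds.

1. An episode already in progress contributes at most ℓ.
2. Compliant normal rounds form a consecutive part of the path, so (1) applies to them.
3. At most t/ℓ + 1 new episodes start, all against i. The first L+1 rounds of each contribute at most L+1.
4. Each punishment round of a new episode contributes at most ε/10 + negl(N) in expectation.

To justify item 4, condition on the history and on i's memory at the start of the episode. These form polynomial-length advice, and the punishers' coins are fresh. We may therefore replace the generator's output by true randomness, with a negligible error that is uniform over the advice. The punishers' profile is then independent of i's current move, so the CCE inequality applies.

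With B = ℓ + 3D + L + 1, we obtain

$$S_t\le(\varepsilon/5+\mathrm{negl}(N))\,t+B.$$

If i does not deviate, only the first two kinds of rounds occur, and S_t ≥ −εt/10 − B.

By summation by parts, the discounted payoff equals

$$v_i+\delta^2\sum_{t\ge1}(1-\delta)^{t-1}S_t.$$

The gain from deviating is therefore at most 3ε/10 + 2δB + negl(N). This is less than ε for large N when δ ≤ ε/(4B). Moreover, B = O((L + log m)/ε).

Finally, let i's script deviate in rounds 0, ℓ, 2ℓ, …. Its weight is at most 1/ℓ + δ ≤ ε. While i follows it, his other moves are ignored. A player with only one action needs no script. So the profile is 1-reactive. ∎

Choosing γ′ so that L ≤ N^{γ/2} proves Theorem 1.

## 3. Proof of Theorem 3

In this section, assume that io-key agreement does not exist. *Efficient* means of size polynomial in s/η, where s is the size of the protocol and η is the additive error. The polynomial is independent of the protocol. Numerical outputs are binary fractions.

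Lemmas 5–7 are versions of known simulation and amplification results [TTV, JP, SV, Ho]. We prove the forms that we need.

### 3.1 Simulation and amplification

**Lemma 5.** Let (T,a) be jointly distributed, with a ∈ {±1}. For any size bound S and any θ ∈ (0,½], there is a circuit p = p(T) ∈ [−1,1] of size S·θ^{−O(1)} with the following properties.

1. For every φ: [−1,1] → [−1,1], we have |E φ(p)(a−p)| ≤ θ.
2. Let ã ∈ {±1} have conditional mean p(T). Consider a randomized ±1-valued circuit of size S applied to M independent copies of (T,a). Replacing them by copies of (T,ã) changes its expectation by at most Mθ.

*Proof.* We may take θ to be a power of ½. Start with p = 0. A *test* is either a {−1,0,1}-valued circuit of size O(S) on T, or a ±1-valued function of the current value p(T).

Suppose a test g has |E g(a−p)| > θ. Replace p by p ± θg, with the appropriate sign, clipped to [−1,1]. This lowers E(a−p)² by at least θ². So there are at most θ^{−2} steps, and each adds O(S) + poly(1/θ) gates.

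When the process stops, property 1 follows by convexity. For property 2, replace one copy at a time, fixing the other copies and the coins. If Γ is the resulting circuit, the change is E g(a−p) for the test g = (Γ(T,1) − Γ(T,−1))/2. ∎

We call the experiment with ã in place of a the *simulated experiment*.

**Lemma 6.** There is a constant c with the following property. For every protocol of size s ≥ 2 with outputs a,b ∈ {±1} and Pr[a≠b] ≤ 1/10, some circuit z(T) ∈ {±1} of size s^c has E[az] ≥ 1/10.

*Proof.* Otherwise, for every k there is a protocol, of size s = s_k, for which no circuit of size s^k succeeds.

The outputs of a protocol are independent conditioned on its transcript. Hence E|E[a | T]| ≥ E[ab] ≥ 4/5, and a circuit of size 2^{O(s)} does succeed. Thus s_k → ∞. Pass to a subsequence on which s_k is strictly increasing.

Apply Lemma 5 with S = s^{k/2} and θ = s^{−k/C}, for a large absolute constant C. For large k, the circuit sign(p) has size at most s^k. Therefore E|p| ≤ 1/10 + θ ≤ 1/8.

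Alice can send a bit r ∈ {±1} by running the protocol and announcing ra. Bob's estimate rab has correlation at least 4/5 with r. In the simulated experiment, the public views for r = 1 and r = −1 have statistical distance E|p| ≤ 1/8.

We improve this channel in three steps, each using the channel from the step before.

1. Split the bit into h = ⌈log₅(16s)⌉ random signs whose product is the bit, and send each. Bob's correlation is at least (4/5)^h. The distance is at most 8^{−h}.
2. Send the bit M = ⌈4s(25/16)^h⌉ times, and let Bob take the majority. His error is at most e^{−2s}, by Hoeffding's inequality. The distance is at most M·8^{−h} ≤ 8s·5^{−h} ≤ ½.
3. Split the bit into s random signs whose product is the bit, and send each. Bob's error is at most s·e^{−2s}. The distance is at most 2^{−s}.

Alice uses the final channel to send a uniform key. This protocol never evaluates p, so its size is a fixed polynomial in s.

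By Lemma 5, circuits of size s^{k/2} − poly(s) have advantage at most 2^{−s} + poly(s)·θ in the real experiment. Since k → ∞, this is io-key agreement on the set {s_k}, a contradiction. ∎

**Lemma 7.** Suppose a protocol has outputs a ∈ {−1,0,1} and b ∈ {±1}. Then some efficient z(T) ∈ {±1} satisfies

$$\Pr[z=-a]\le40\Pr[b=-a]+\eta.$$

*Proof.* First suppose that a is never 0. Put e = Pr[a≠b] + η/40. We may assume e < 1/40.

Run M = ⌊1/(10e)⌋ ≥ 1/(20e) copies, and let each party output the product of its outputs. The products disagree with probability at most 1/10. By Lemma 6, some efficient circuit has correlation at least 1/10 with Alice's product.

Apply Lemma 5 with θ = 1/(20M) ≤ e, and with S large enough to run this circuit and multiply its output by Alice's product. The simulated correlation is at least 1/20. It is also at most (E|p|)^M. Hence

$$1-\mathbb E|p|\le(\ln20)/M\le60e.$$

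By property 1, z = sign(p) errs with probability at most (60e + θ)/2 ≤ 40e.

In general, let Alice announce whether a = 0, in which case both parties output 1. Apply the case just proved. Then fix the announcement to "a ≠ 0" in the resulting circuit. ∎

**Lemma 8.** Let c₀ = 10^{−4}. Suppose a protocol has outputs a,b ∈ [−1,1], with E b² > 0. Then some efficient z(T) ∈ [−1,1] satisfies

$$\mathbb E(a-z)^2\le\mathbb Ea^2-c_0\frac{(\mathbb Eab)^2}{\mathbb Eb^2}+\eta.$$

*Proof.* Write ρ = E ab and σ² = E b². Changing the sign of b if necessary, assume ρ ≥ 0. If ρ²/σ² ≤ η, take z = 0. Otherwise let

$$M=\lceil10\sigma^2/\rho^2\rceil\le11\sigma^2/\rho^2\le11/\eta.$$

Run M copies. Alice rounds each a_l randomly to a sign ā_l with mean a_l. She chooses a uniform sign r as her output and announces all the products rā_l. Bob outputs the sign of Σ rā_l b_l.

The sum Σ ā_l b_l has mean Mρ and variance at most Mσ². By Chebyshev's inequality, Bob errs with probability at most 1/10. By Lemma 6, an efficient circuit has correlation at least 1/10 with r.

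Apply Lemma 5 to (T,ā), with θ = min(η/2, 1/(20M)) and with S large enough to run this attack. In the simulated experiment, the views for r = 1 and r = −1 then have statistical distance at least 1/20.

The Hellinger affinity of these views, for one copy, is E√(1−p²) ≥ 1 − E p². Affinities multiply over independent copies, and the squared statistical distance is at most one minus the squared affinity. Therefore

$$1/400\le1-(1-\mathbb Ep^2)^{2M}\le2M\,\mathbb Ep^2.$$

So E p² ≥ ρ²/(8800σ²). Finally,

$$\mathbb E(a-p)^2=\mathbb Ea^2-\mathbb Ep^2-2\,\mathbb E\,p(a-p).$$

The last term has absolute value at most 2θ ≤ η, by property 1. Take z = p. ∎

### 3.2 Mean-square prediction

As in [H+], we improve a predictor by letting the parties themselves run it. Each improvement costs a polynomial blow-up in size, so only constantly many are affordable. We therefore first get within a constant *factor* of the target, without any iteration.

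Put D = E(a−b)² + η.

**Step 1: an efficient x(T) ∈ [0,1] with E(x−a)² ≤ C₀D, for an absolute constant C₀.**

Let M = ⌈η^{−1/2}⌉. Let A and B be the integers nearest to Ma and Mb. For each pair of integers 0 ≤ l < h ≤ M, define two verdicts.

- Alice's verdict is −1 if A ≤ l, is +1 if A ≥ h, and is 0 otherwise.
- Bob's verdict is +1 if B > (l+h)/2, and is −1 otherwise.

Apply Lemma 7 to these verdicts, with additive error (M+1)^{−2}, to get circuits z_{lh}(T).

If the two verdicts are opposite, then l and h both lie between A and A + 2(B−A). So this happens for at most 3(A−B)² pairs.

For y ∈ {0,…,M}, let R(y) count the pairs that *contradict* y. These are the pairs with y ≤ l and z_{lh} = +1, or with y ≥ h and z_{lh} = −1. Summing the guarantees of Lemma 7 gives

$$\mathbb E R(A)\le120\,\mathbb E(A-B)^2+1.$$

If y < y′, every pair with y ≤ l < h ≤ y′ contradicts y or y′. Hence R(y) + R(y′) ≥ (y−y′)²/2.

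Let Y minimize R. It is efficiently computable from T, and (Y−A)² ≤ 4R(A). So x = Y/M satisfies

$$\mathbb E(x-a)^2=O\big(\mathbb E(a-b)^2+M^{-2}\big)=O(D).$$

**Step 2: improving the constant.**

Suppose that E(x−a)² ≤ C₀D. We have the identity

$$(a-x)^2+(b-x)^2=(a-b)^2+2(a-x)(b-x).$$

If E(a−x)(b−x) ≤ βD/2, then z = x proves the theorem.

Otherwise, let the parties compute x(T) and output a−x and b−x. Note that E(b−x)² ≤ 2(C₀+1)D. Put c₁ = c₀β²/(16(C₀+1)), and apply Lemma 8 with additive error c₁η ≤ c₁D. It gives z′ with

$$\mathbb E(a-x-z')^2\le\mathbb E(a-x)^2-c_1D.$$

Replace x by x + z′, clipped to [0,1], and repeat. The process stops after at most C₀/c₁ steps. This is a constant, so the final circuit is efficient. ∎

**Constant rounds.** Every construction in this section runs copies in parallel and adds O(1) messages. Suppose only that *constant-round* io-key agreement does not exist. Then the same proofs give all the results of this section for protocols with at most r messages, for each fixed r. The polynomials may depend on r.

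## 4. Games in which punishment is hard

We use two theorems of Rubinstein. For some constant ε₀ > 0, End-of-Line reduces in polynomial time to each of the following problems.

- **Brouwer** [R2, Theorem 3.2]. Given a (1/ε₀)-Lipschitz map f: [0,1]^d → [0,1]^d, find y with ‖f(y)−y‖ ≤ ε₀. The maps produced by the reduction can be evaluated efficiently to any inverse-polynomial accuracy.
- **Polymatrix** [R1]. Find an ε₀-Nash equilibrium of a polymatrix game with two actions per node and edge payoffs in [0,1].

From an instance I we build a three-player game G_I. Call the construction *ε-forcing* if there is ω ≤ ½ such that the following hold for large instances.

**(F1)** At every action profile, u₁ + u₂ + u₃ ≤ 3ω + 3ε.

**(F2)** Fix a player i. Consider any protocol whose transcript T contains a possibly random instance I of a fixed size, and whose two outputs are actions of the other two players in G_I. Then there are an efficient randomized response R(T) and an efficient circuit X, which sees T and the outputs, such that

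$$\mathbb E\,u_i(R(T),\text{outputs})\ge\omega-\varepsilon+12\varepsilon\Pr[X\text{ does not solve }I].$$

Thus two players can hold the third near ω only by solving I.

Our games draw on the kibitzer game of [B+] and the imitation games used in [R2]. In addition, they pay each player for the *disagreement between the other two*. By Theorem 3, this payment covers his cost of predicting them.

### 4.1 Tracking games

**Lemma 9.** Suppose that constant-round io-key agreement does not exist. For some absolute constant ε > 0, there is a construction of tracking games that is ε-forcing with respect to protocols with any fixed number of messages.

*Proof.* Take a Brouwer instance. Put F(y) = f(y) − y, which is Λ-Lipschitz for Λ = 1 + 1/ε₀. Let λ = 1/(10Λ) and P(y) = y + λF(y). Then P maps the cube to itself and is 1.1-Lipschitz.

For {i,j,k} = {1,2,3}, put y_i = (x_j + x_k)/2 and

$$c_i=\tfrac54\|x_j-x_k\|^2+2\lambda^2\|F(y_i)\|^2-2\|x_i-P(y_i)\|^2 .$$

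The payoffs u_i = ½ + c_i/4 define a tracking game. Finite precision changes them by o(1), uniformly. Take ω = ½ and ε = λ²ε₀²/24.

*Proof of (F1).* Expanding the last square gives

$$c_i=\tfrac54\|x_j-x_k\|^2-2\|x_i-y_i\|^2+4\lambda\langle x_i-y_i,F(y_i)\rangle.$$

Let x̄ be the mean of the three points, and let V be the sum of their three squared distances. Then

$$x_i-y_i=\tfrac32(x_i-\bar x),\qquad y_i-\bar x=-\tfrac12(x_i-\bar x),\qquad \sum_i\|x_i-\bar x\|^2=V/3.$$

Since Σ(x_i − y_i) = 0, we may replace F(y_i) by F(y_i) − F(x̄) when summing the inner products. Their sum is therefore at most ΛV/4. Hence

$$\sum_i c_i\le(\tfrac54-\tfrac32+\tfrac1{10})V\le0.$$

*Proof of (F2).* Let a and b be the outputs, and let y be their midpoint. Apply Theorem 3 to each coordinate, with β = ½ and η = ε. Since

$$\|z-a\|^2+\|z-b\|^2=2\|z-y\|^2+\tfrac12\|a-b\|^2,$$

we obtain z(T) with 2E‖z−y‖² ≤ E‖a−b‖² + ε.

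Let R = P(z). Because 1.1² < 5/4,

$$\mathbb Ec_i\ge2\lambda^2\,\mathbb E\|F(y)\|^2-1.21\,\varepsilon.$$

Let X output y. Whenever X fails, ‖F(y)‖ > ε₀. Dividing by 4 gives (F2). ∎

### 4.2 Explicit games

With polynomially many actions, a player can name only one coordinate of a point. A hide-and-seek gadget, as in [DGP], makes the choice of coordinate uniform.

There is an additional difficulty here: one punisher's answer might depend on the *other* punisher's coordinate. Lemma 8 turns any such dependence into a profitable bet for the third player.

**Lemma 10.** Suppose that io-key agreement does not exist. Polymatrix instances with n nodes can be mapped in polynomial time to explicit three-player games with payoffs in {0,1}, in a way that is ε-forcing for ε = n^{−20}/144. Here n is a power of two, which can be arranged by padding.

*Proof.* A mixed profile of the instance is a point z ∈ [0,1]^n. Let φ_{vw}(t) be node v's gain, on the edge vw, from playing action 1 instead of action 0 when w plays 1 with probability t. Set φ_{vw} = 0 on non-edges.

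Each φ_{vw} is affine, takes values in [−1,1], and is 2-Lipschitz. Put

$$g_v(z)=\frac1n\sum_w\varphi_{vw}(z_w).$$

The regret of node v at z is n·max_{y∈[0,1]} (y − z_v)g_v(z).

**The game.** Set λ = 1/32, τ = n^{−6}, W = n^{16} and Q = n^{21}. Player i chooses:

- a *question* q_i ∈ [n];
- an *answer* s_i ∈ {0, τ, 2τ, …, 1};
- a *bet* (j,q,σ), with j ≠ i, q ∈ [n] and σ ∈ {−1,0,1};
- a *ticket* in {0,…,Q−1}.

Define

$$d_{ij}=n\,\mathbf 1[q_i=q_j](s_i-s_j)^2,\qquad h_{ij}=s_i\,\varphi_{q_iq_j}(s_j),$$

$$c_i=2d_{jk}-d_{ij}-d_{ik}+2\lambda(h_{ik}-h_{jk}+h_{ij}-h_{kj}).$$

Then Σc_i = 0 and |c_i| ≤ 2n+1.

Player i's bet transfers Wσ(**1**[q_j = q] − 1/n) from j to i. Let ĉ_i be c_i plus i's net transfers. Then Σĉ_i = 0 and |ĉ_i| ≤ 4W.

Divide [0,1) into three consecutive intervals of lengths 1/3 + ĉ_i/(12W). Add the tickets modulo Q and divide by Q. The player whose interval contains the result gets payoff 1, and the others get 0. Thus (F1) holds with ω = 1/3.

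Our response will use a fresh uniform question and a fresh uniform ticket. Bets against it then have mean zero, and its expected payoff is within 1/Q of 1/3 + Eĉ_i/(12W). For (F2), it therefore suffices to achieve

$$\mathbb E\hat c_i\ge n^{-4}\Pr[X\text{ fails}]-O(n^{-5}). \tag{2}$$

**The predictor.** Let Alice play j, with question v and answer a. Let Bob play k, with question w and answer b. Put Δ = E d_{jk}.

For each q ∈ [n], modify the protocol as follows. The parties announce whether their questions equal q. They output their answers if both questions do, and output 0 otherwise.

Apply Theorem 3 with β = ½ and η = τ/n. Fix both announcements to "yes" in the resulting circuit, and call it z_q(T). Put e_A = a − z_v and e_B = b − z_w. Summing over q and multiplying by n gives

$$n\,\mathbb E\big[\mathbf 1[v=w](e_A^2+e_B^2)\big]\le\tfrac32\Delta+n\tau. \tag{3}$$

Let x_q be z_q + λg_q(z) clipped to [0,1], and let ξ = x − z. Clipping is a projection, so

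$$\lambda g_q(z)(x_q-y)\ge\xi_q(x_q-y)\qquad\text{for all }y\in[0,1]. \tag{4}$$

It follows that (y − z_q)g_q(z) ≤ |ξ_q|/λ + |ξ_q| = 33|ξ_q|.

If ‖ξ‖² ≤ n^{−4}, then every |ξ_q| is at most n^{−3/2}. Every node then has regret at most 33/√n, which is below ε₀ for large n. So, letting X output z,

$$\mathbb E\|\xi\|^2\ge n^{-4}\Pr[X\text{ fails}]. \tag{5}$$

**Eight tests.** Alice can efficiently compute the following four functions ψ(q), each with values in [−1,1]:

$$\mathbf 1[v=q]\,e_A^2,\qquad x_q\varphi_{qv}(a),\qquad (x_v-a)\varphi_{vq}(z_q),\qquad \xi_q^2 .$$

For each of them, consider the condition

$$\Big|\mathbb E\psi(w)-\frac1n\sum_q\mathbb E\psi(q)\Big|\le\tau. \tag{6}$$

Consider also the four conditions obtained by exchanging Alice and Bob.

**Case 1: some condition fails.** By symmetry, suppose it is one of Alice's. Then for some q, the variable Z = **1**[w=q] − 1/n satisfies |E ψ(q)Z| > τ/n.

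Bob knows Z and Alice knows ψ(q). Apply Lemma 8 with Z as the output to be predicted, and with additive error c₀τ²/(2n²). We obtain an efficient ζ(T) ∈ [−1,1] with

$$\mathbb E(Z-\zeta)^2\le\mathbb EZ^2-c_0\tau^2/(2n^2).$$

Hence E Zζ ≥ c₀τ²/(4n²).

The response bets (k,q,σ), where σ is a random sign with mean ζ(T), and gives answer 0. Then

$$\mathbb E\hat c_i\ge c_0n^2/4-(2n+1)\ge1$$

for large n. This proves (2).

**Case 2: all eight conditions hold.** The first tests of the two parties, together with (3), give

$$\mathcal E:=\mathbb E(e_A^2+e_B^2)\le\tfrac32\Delta+3n\tau. \tag{7}$$

The response chooses a uniform question q, answers x_q, and bets with σ = 0. Rounding the answer to the grid changes c_i by O(nτ), so we analyze the unrounded answer.

Write c_i = 2d_{jk} + Y_A + Y_B, where

$$Y_A=-d_{ij}+2\lambda(h_{ik}-h_{jk})$$

and Y_B is defined symmetrically. Since q is fresh and uniform, E d_{ij} = E(x_v − a)².

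Now use Bob's second test, the Lipschitz bound, and Alice's third test, in that order:

$$
\begin{aligned}
\mathbb E(h_{ik}-h_{jk})
&\ge\mathbb E(x_v-a)\varphi_{vw}(b)-\tau\\
&\ge\mathbb E(x_v-a)\varphi_{vw}(z_w)-2\,\mathbb E|x_v-a||e_B|-\tau\\
&\ge\mathbb E(x_v-a)g_v(z)-2\,\mathbb E|x_v-a||e_B|-2\tau.
\end{aligned}
$$

We have x_v − a = ξ_v − e_A. By (4),

$$-(x_v-a)^2+2\lambda(x_v-a)g_v(z)\ \ge\ -(x_v-a)^2+2\xi_v(x_v-a)\ =\ \xi_v^2-e_A^2.$$

Also, 4λ|ξ_v − e_A||e_B| ≤ 2λ(ξ_v² + e_A² + 2e_B²). Adding the symmetric bounds for Y_B gives

$$\mathbb Ec_i\ge2\Delta-(1+6\lambda)\mathcal E+(1-2\lambda)\,\mathbb E(\xi_v^2+\xi_w^2)-O(\tau).$$

By the fourth tests, Eξ_v² and Eξ_w² are both within τ of E‖ξ‖². Since (3/2)(1+6λ) < 2, inequality (7) yields

$$\mathbb E\hat c_i=\mathbb Ec_i\ge\mathbb E\|\xi\|^2-O(n\tau).$$

Together with (5), this proves (2). ∎

## 5. Proof of Theorem 2

### 5.1 Sufficiency

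The cryptographic reductions in Section 2 apply to circuits, and they treat each security parameter separately. The map N ↦ ⌊N^{γ′}⌋ takes every large integer value. So io-key agreement makes the construction work for infinitely many N. This proves sufficiency in (a).

For (b), we first find an (ε/10)-CCE of the tracking game. Let each player repeatedly play the rounded mean of his previous targets P_i(x_{-i}). This is follow-the-leader for squared loss, whose regret after t steps is O(log t) [CL, Section 3.2], plus a negligible rounding error. After enough steps, the empirical distribution is the required CCE.

Choose κ to be a small enough power of N that every message of the seed exchange fits in one action. With constant-round key agreement, L is then constant. Proposition 4 applies with a constant δ.

### 5.2 Necessity

Suppose that the solver exists but the relevant form of key agreement does not. Reduce the hard End-of-Line distribution to Polymatrix in case (a), and to Brouwer in case (b). Pad so that all instances for a given parameter have the same size. Construct G_I by Lemma 10 or Lemma 9, respectively.

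From now on, ε denotes the forcing parameter. In case (b), use the solver for this constant ε.

For each size N at which the solver works, take the instance parameter to be a sufficiently small fixed power of N. Then G_I has size at most N, and in case (a) we have N^{−γ} ≤ ε.

By (F1), some player i has equilibrium payoff at most ω + ε, on average over I. We construct a deviation for this player.

Let H = ⌈δ^{−1} ln(1/ε)⌉. The first H rounds have total weight at least 1−ε. We divide them into a constant number of intervals.

- In case (a), use player i's script and partition.
- In case (b), H is constant. Use the empty script, and make each round its own interval. Moves are simultaneous, so the reactivity property holds for these rounds in every profile.

**The deviation.** We define responses R_t for t < H, one interval at a time. For a round t in the current interval J, consider the following protocol π_t.

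Alice samples I and publishes it. Both parties run the solver on G_I. They simulate rounds 0,…,t−1, each running one of i's two opponents with private coins and announcing its moves. Alice also supplies and announces i's move in each round t′ < t:

- the scripted move, if there is one;
- otherwise, the move given by R_{t′}, if t′ lies in an earlier interval;
- otherwise, a fixed default move.

Finally, the parties output their round-t moves without announcing them.

Let R_t and X_t be the circuits given by (F2) for π_t. In case (b), π_t has O(H) = O(1) messages, as Lemma 9 requires.

The protocols for one interval use only the responses of earlier intervals. There are constantly many intervals and polynomially many rounds. Hence one polynomial in N bounds the sizes of all π_t, R_t and X_t.

In the real game, the deviator follows the script. In each unscripted round t < H, he plays R_t. He forms its input from I and the observed history, replacing his own unscripted moves in the current interval by the default move. This strategy is p-bounded for a polynomial p that does not depend on I.

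By the reactivity property, this input and the opponents' round-t moves have exactly the same joint distribution as in π_t.

**Its payoff.** Given a challenge instance I, a polynomial-size circuit can simulate π_t and apply X_t. By average-case hardness, for large N, every X_t fails with probability at least ½. So (F2) says that playing R_t in round t yields expected payoff at least ω + 5ε.

Following the script instead of R_t costs at most ε in total. Payoffs from round H onward are nonnegative. On average over I, the deviation therefore earns at least

$$(1-\varepsilon)(\omega+5\varepsilon)-\varepsilon\ \ge\ \omega+3\varepsilon.$$

The average equilibrium payoff is at most ω + ε. Hence, for some I, the deviation gains at least 2ε. This happens at every sufficiently large size at which the solver is supposed to work, a contradiction. ∎

## References

- [B+] C. Borgs, J. Chayes, N. Immorlica, A. Kalai, V. Mirrokni, C. Papadimitriou. The myth of the folk theorem. *Games and Economic Behavior* 70, 2010.
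- [CL] N. Cesa-Bianchi, G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.
- [DGP] C. Daskalakis, P. Goldberg, C. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM J. Computing* 39, 2009.
- [F] J. Friedman. A non-cooperative equilibrium for supergames. *Review of Economic Studies* 38, 1971.
- [G] O. Gossner. Repeated games played by cryptographically sophisticated players. CORE discussion paper, 1998.
- [H+] I. Haitner, K. Nissim, E. Omri, R. Shaltiel, J. Silbak. Computational two-party correlation: a dichotomy for key-agreement protocols. FOCS 2018; arXiv:2105.00765.
- [HILL] J. Håstad, R. Impagliazzo, L. Levin, M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Computing* 28, 1999.
- [HNR] P. Hubáček, J. B. Nielsen, A. Rosen. Limits on the power of cryptographic cheap talk. CRYPTO 2013.
- [HNU] P. Hubáček, M. Naor, J. Ullman. When can limited randomness be used in repeated games? arXiv:1507.01191.
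- [Ho] T. Holenstein. Key agreement from weak bit agreement. STOC 2005.
- [HPS] J. Halpern, R. Pass, L. Seeman. The truth behind the myth of the folk theorem. *Games and Economic Behavior* 117, 2019; arXiv:1312.1017.
- [IL] R. Impagliazzo, M. Luby. One-way functions are essential for complexity based cryptography. FOCS 1989.
- [JL] A. X. Jiang, K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. EC 2011.
- [JP] D. Jetchev, K. Pietrzak. How to fake auxiliary input. TCC 2014.
- [LS] M. Littman, P. Stone. A polynomial-time Nash equilibrium algorithm for repeated games. *Decision Support Systems* 39, 2005.
- [R1] A. Rubinstein. Inapproximability of Nash equilibrium. *SIAM J. Computing* 47, 2018.
- [R2] A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. FOCS 2016; arXiv:1606.04550.
- [SV] A. Sahai, S. Vadhan. A complete problem for statistical zero knowledge. *J. ACM* 50, 2003.
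- [TTV] L. Trevisan, M. Tulsiani, S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. CCC 2009.
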